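# Global transition from amplitude to oscillation death in a network of oscillators with repulsive links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the transition from amplitude death (AD) to oscillation death (OD) in a network of $N$ globally coupled Landau-Stuart oscillators of frequency $\omega$, of which $p$ receive a repulsive mean-field link. The AD region is found in closed form for every $N$ and $p$. For $\omega\ge\sqrt3$ we prove that AD attracts every initial state throughout this region. For $p>N/2$ and coupling $2<\epsilon<1+\omega^2$, every trajectory approaches an invariant plane on which the network is a single solvable oscillator. Beyond $\epsilon_c=(1+\omega^2)/(1+\omega\sqrt{2p/N-1})$, almost every trajectory in this range ends in one of two explicit OD states, which remain stable at all larger couplings. With fewer than $N/2$ links, AD cannot be lost through a stationary bifurcation, yet for even $N$ exponentially many stable OD states exist at strong coupling. We also give the exact stationary threshold for Rössler nodes.

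> **A network perturbed by repulsive links can stop oscillating in two ways: all nodes may rest at one point, or groups of nodes may rest at different points. The passage from the first state to the second has so far been located by assuming two clusters and linearizing. This does not tell where a network started elsewhere will go. We answer that question for limit cycle nodes. The clusters always form, and in the range of the transition no other attractor competes with the death states.**

## I. Introduction

Coupling can quench oscillations by stabilizing a homogeneous steady state (AD) or by creating inhomogeneous ones (OD) [1,2]. A Turing-type transition between the two was identified in pairs of Landau-Stuart (LS) oscillators [3,4] and in pairs with an added repulsive link [5,6]. Hens *et al.* [5] observed that a fraction of repulsive links quenches a large network, and they left open an analytical condition for the critical number.

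Nandan *et al.* [7] found the AD-OD transition in such networks. They observed two clusters in simulations and computed the eigenvalues of a two-cluster model numerically. They concluded that OD requires at least $N/2$ links. Kundu *et al.* [8] added delay, tested the clusters with numerical Lyapunov exponents, and obtained implicit AD boundaries. Linear stability conditions are also known for a different, dissimilar repulsive coupling [9]. All these results are local or numerical.

Global synchronization theorems exist for other couplings of LS oscillators [10–12], and we borrow the idea of partial contraction from Wang and Slotine [10]. In the present network the repulsive links are directed, and an unperturbed node receives no coupling in its $y$ variable. The Euclidean distance between two such nodes can therefore grow at any coupling strength.

In this paper we determine the fate of all initial states of the full network of Ref. [7], in the whole AD region and across the transition. To our knowledge no such result was available for this model. Two facts make it possible. For $p\ge N/2$ a fixed phase rotation of one cluster makes the system triangular. For $p<N/2$ a new inequality for the cubic term gives a Lyapunov function valid up to the exact linear boundary. All numbers below are values of our formulas or are quoted from the cited papers.

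## II. Global transition in the network of limit cycle oscillators

### A. The network and its AD region

Write $z_j=x_j+iy_j$, $\Phi(z)=|z|^2z$ and $\langle x\rangle=N^{-1}\sum_jx_j$. Let $1\le p\le N-1$ and $q=N-p$. The unperturbed nodes $l>p$ and the perturbed nodes $k\le p$ obey

$$\dot z_l=(1+i\omega)z_l-\Phi(z_l)+\epsilon(\langle x\rangle-x_l),\tag{1}$$

$$\dot z_k=(1+i\omega)z_k-\Phi(z_k)+\epsilon(\langle x\rangle-x_k)-i\epsilon\,(y_k+y_{\sigma(k)}).\tag{2}$$

Here $\omega,\epsilon>0$, and the partner $\sigma(k)$ is any unperturbed node. Reference [7] uses $\sigma(k)=N$ and $\omega=3$. We identify $\mathbb C$ with $\mathbb R^2$ and put

$$\rho=\frac pN,\quad \tau=1-2\rho,\quad \kappa=\sqrt{|\tau|},\quad \gamma=\epsilon-2,\quad B=1+\omega^2-\epsilon .$$

The first lemma holds for any node dynamics, with attraction through the first variable and repulsion through the second. Let $\Gamma_1,\Gamma_2$ be the projections on these variables.

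**Lemma 1.** *Suppose that at a steady state all nodes have the same local Jacobian $F$. Put $D_{mn}=\det(\lambda-F+m\epsilon\Gamma_1+n\epsilon\Gamma_2)$ and $C=\operatorname{adj}(\lambda-F)$. The characteristic polynomial of the network is*

$$D_{10}^{\,q-1}\,D_{11}^{\,p-1}\,\big(D_{10}D_{01}-\tau\epsilon^2C_{12}C_{21}\big).\tag{3}$$

*Proof.* Perturbations that are constant on each group form an invariant subspace. Modulo this subspace, differences of unperturbed nodes evolve with $F-\epsilon\Gamma_1$. They drive the differences of perturbed nodes, which evolve with $F-\epsilon\Gamma_1-\epsilon\Gamma_2$. This gives the first two factors.

On the subspace, let $u$ be the sum of the two group values and $d$ the unperturbed value minus the perturbed one. Then

$$\dot u=(F-\epsilon\Gamma_2)u+\tau\epsilon\Gamma_1d,\qquad \dot d=(F-\epsilon\Gamma_1)d+\epsilon\Gamma_2u .$$

The off-diagonal blocks have rank at most one, so the Schur complement formula gives the last factor. Here we use that the $(1,2)$ and $(2,1)$ entries of an adjugate do not involve the $(1,1)$ and $(2,2)$ entries of the matrix. ∎

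We also use the following form of the Hurwitz criterion. For real $t$ and complex $s$, both roots of $\lambda^2+t\lambda+s$ have negative real part if and only if

$$t>0,\qquad t^2\operatorname{Re}s>(\operatorname{Im}s)^2.\tag{4}$$

**Theorem 1.** *All eigenvalues of (1)–(2) at the origin have negative real part if and only if $2<\epsilon<1+\omega^2$ and*

$$\epsilon<\epsilon_c:=\frac{1+\omega^2}{1+\omega\kappa}\qquad(p\ge N/2),\tag{5a}$$

$$\frac pN>\rho_-(\epsilon):=\frac12-\frac{(\epsilon-2)^2(1+\omega^2-\epsilon)}{2\epsilon^2\omega^2}\qquad(p<N/2).\tag{5b}$$

*Proof.* At the origin $D_{10}=D_{01}=D:=\lambda^2+\gamma\lambda+B$ and $C_{12}C_{21}=-\omega^2$. Thus (3) equals

$$D^{q-1}\,[(\lambda+\epsilon-1)^2+\omega^2]^{p-1}\,(D^2+\tau\epsilon^2\omega^2).\tag{6}$$

The last factor splits into $D\pm\epsilon\omega\kappa$ if $\tau\le0$, and into $D\pm i\epsilon\omega\kappa$ if $\tau>0$. By (4) it is stable exactly when $\gamma>0$ and, respectively, $B>\epsilon\omega\kappa$ or $\gamma^2B>\tau\epsilon^2\omega^2$. These are the stated conditions. They imply that the other factors are stable. ∎

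Equation (5b) answers the question of Ref. [5]. For $\omega=5$, $\epsilon=8$ it gives $p/N>0.2975$, against about 30% observed there. The two-oscillator condition $2<\epsilon<(1+\omega^2)/(1+\omega)$ of Ref. [5] is the limit $\rho\to1$ of (5a). For $\omega=3$, $N=20$, $p=11$ we get $\epsilon_c\approx5.13$, against 5.2 reported in Ref. [7].

On the boundary of (5b) the critical eigenvalues are $\pm i\sqrt B\neq0$. Hence AD can end in a stationary bifurcation only if $p\ge N/2$.

### B. The fate of an arbitrary initial state

For $p\ge N/2$ and $\epsilon\ge\epsilon_c$, let $g$ be the smaller root of

$$g^2+\omega^2=\epsilon(g+\omega\kappa).\tag{7}$$

The roots are real, and $g<1$ when $\epsilon>\epsilon_c$. Define

$$\Lambda=\frac{\kappa-i}{\kappa+i}=-\frac{q+i\sqrt{p^2-q^2}}{p},\qquad Z^*=\sqrt{1-g}\;\frac{g-i\omega}{\sqrt{g^2+\omega^2}},$$

and consider the two states

$$z_l=\pm Z^*\quad(l>p),\qquad z_k=\pm\Lambda Z^*\quad(k\le p).\tag{8}$$

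Since $|\Lambda|=1$, the two clusters have equal amplitude whatever their sizes. Their phases differ by $\arccos(-q/p)$.

**Theorem 2.** *Let $\omega\ge\sqrt3$ and $2<\epsilon<1+\omega^2$. For every $N$, $p$, $\sigma$ and every solution of (1)–(2), the following hold.*

1. *All differences within each group tend to zero exponentially.*
2. *In the AD region (5), the solution tends to the origin exponentially.*
3. *If $p>N/2$, then $z_k-\Lambda z_l\to0$ exponentially. For $\epsilon\le\epsilon_c$ the solution tends to the origin. For $\epsilon>\epsilon_c$ it tends to the origin or to one of the steady states (8), and the initial states attracted to the origin have measure zero.*

The proof needs two lemmas. For $Z_1,Z_2\in\mathbb C$ put

$$U=i(Z_1+Z_2),\quad d=Z_2-Z_1,\quad n_U=i[\Phi(Z_1)+\Phi(Z_2)],\quad n_d=\Phi(Z_2)-\Phi(Z_1).$$

**Lemma 2.** *Let $0\le t\le1$, $\beta\in\mathbb C$ and $h\in\mathbb R$, with $|\beta|^2+h^2\le3/4$. Then*

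$$T:=\operatorname{Re}\big[(\bar U+\beta U)n_U+t^2(\bar d+\beta d)n_d\big]+2th\,(|Z_2|^4-|Z_1|^4)\ge0 .$$

*Proof.* Let $r_j=|Z_j|$, let $\psi$ be the phase difference, and put

$$S=r_1^4+r_2^4,\qquad \Delta=r_2^4-r_1^4,\qquad K=r_1r_2(r_1^2+r_2^2).$$

Then

$$S^2-K^2=(r_1^2-r_2^2)^2(r_1^4+r_1^2r_2^2+r_2^4)\ge\tfrac34\Delta^2 .$$

We have $T=W+\operatorname{Re}(\beta\Xi)+2th\Delta$, where $\Xi=Un_U+t^2dn_d$ and

$$W=(1+t^2)S+(1-t^2)K\cos\psi\ge0 .$$

Multiplying out gives

$$|\Xi|=\big|(1-t^2)(r_1^4e^{i\psi}+r_2^4e^{-i\psi})+(1+t^2)K\big| .$$

Put $H=(1-t^2)S\cos\psi+(1+t^2)K$ and $Y=4t^2+(1-t^2)^2\sin^2\psi$. Then

$$|\Xi|^2+4t^2\Delta^2=H^2+Y\Delta^2,\qquad W^2=H^2+Y(S^2-K^2).$$

Hence $W^2\ge\frac34(|\Xi|^2+4t^2\Delta^2)$. The Cauchy-Schwarz inequality now gives $|\operatorname{Re}(\beta\Xi)+2th\Delta|\le W$. ∎

The case $t=0$ states that, for all $\zeta,w\in\mathbb C$ and $|\beta|\le\sqrt3/2$,

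$$\operatorname{Re}\big\{(\bar w+\beta w)\,[\Phi(\zeta+w)-\Phi(\zeta)]\big\}\ge0.\tag{9}$$

This special case is a form of the classical sector estimate for $\Phi$ [13,14]. The case $t>0$ is the extension needed for $p<N/2$.

Next let

$$A_\eta=\begin{pmatrix}1-\epsilon&-\omega\\ \omega+\epsilon\eta&1\end{pmatrix}.$$

**Lemma 3.** *Let $\omega\ge\sqrt3$, $2<\epsilon<1+\omega^2$ and $0\le\eta\le1$. There are a positive definite quadratic form $P$ and a constant $c>0$ such that $\dot P\le-cP$ along*

$$\dot w=A_\eta w-[\Phi(\zeta+w)-\Phi(\zeta)],$$

*for every function $\zeta(t)$.*

*Proof.* We take $P=|w|^2+\operatorname{Re}(\beta w^2)$ with $|\beta|\le\sqrt3/2$. By (9), only the linear part needs attention.

After a rotation of the $w$ plane,

$$A_\eta w=(-\gamma/2+i\Omega)w-R\bar w,\qquad \Omega=\omega+\tfrac{\epsilon\eta}2,\qquad R=\tfrac\epsilon2\sqrt{1+\eta^2}.$$

In these coordinates take $P=x^2+2xy\sin\theta+y^2$ with $0\le\theta\le\pi/3$. The linear part of $\dot P$ is

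$$-(\gamma+2R-2\Omega\sin\theta)x^2-(\gamma-2R+2\Omega\sin\theta)y^2-2\gamma xy\sin\theta .$$

It is negative definite when $|R-\Omega\sin\theta|<\frac\gamma2\cos\theta$. It suffices to satisfy this without the absolute value, because if $R-\Omega\sin\theta<0$ we may decrease $\theta$ until it vanishes. So we need

$$\frac\epsilon2\Big(\sqrt{1+\eta^2}-\eta\sin\theta-\cos\theta\Big)<\omega\sin\theta-\cos\theta.\tag{10}$$

If $\omega\eta>1$, take $\theta=\arctan\eta$. The left side of (10) is zero and the right side is positive.

If $\omega\eta\le1$, take $\theta=2\arctan(1/\omega)$, which is at most $\pi/3$ because $\omega\ge\sqrt3$. The right side equals 1. Also $\sqrt{1+\eta^2}-1\le\eta/(2\omega)\le\eta\sin\theta$. The left side is therefore at most $\frac\epsilon2(1-\cos\theta)=\epsilon/(1+\omega^2)<1$. ∎

*Proof of Theorem 2.* The coupling is linear, so $\frac{d}{dt}\|z\|^2\le \mathrm{const}\,\|z\|^2-\frac2N\|z\|^4$, and all solutions are bounded for $t\ge0$.

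We repeatedly use one elementary fact. Suppose that a positive definite quadratic form $V$ obeys $\dot V\le-cV$, and that an exponentially decaying forcing is added to the equations. Then $\dot V\le-cV+\mathrm{const}\,\sqrt V e^{-c't}$, so $V$ still decays exponentially.

*Step 1: the clusters form.* Equation (1) reads $\dot z_l=A_0z_l-\Phi(z_l)+\epsilon\langle x\rangle$. By Lemma 3, differences of unperturbed nodes decay exponentially. Equation (2) reads

$$\dot z_k=(1-\epsilon+i\omega)z_k-\Phi(z_k)+\epsilon\langle x\rangle-i\epsilon y_{\sigma(k)}.$$

By (9) with $\beta=0$, differences of perturbed nodes contract at rate $\epsilon-1$, up to an exponentially decaying forcing. This proves statement 1.

Put $Z_1=z_1$ and $Z_2=z_N$, and let subscripts $x,y$ denote real and imaginary parts. Up to exponentially decaying forcing, which we omit from the displayed equations,

$$\dot U=A_0U+i\epsilon\tau d_x-n_U,\qquad \dot d=A_0d-i\epsilon U_x-n_d.\tag{11}$$

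*Step 2: the case $p\ge N/2$.* Here $\tau=-\kappa^2$. Let $\alpha=(\kappa+i)/\sqrt{1+\kappa^2}$, so that $|\alpha|=1$ and $\Lambda=\bar\alpha^2$. Put

$$w=\frac{U-\kappa d}{\sqrt{1+\kappa^2}}=\alpha Z_1-\bar\alpha Z_2 .$$

The map $\Phi$ commutes with rotations, so (11) gives

$$\dot w=A_\kappa w-[\Phi(\alpha Z_1)-\Phi(\bar\alpha Z_2)].\tag{12}$$

By Lemma 3, $w\to0$ exponentially.

Now substitute $Z_1=\Lambda Z_2+\bar\alpha w$ in the equation for $Z_2$, whose coupling term is $-\rho\epsilon d_x$. Since $\rho(1-\Lambda)=1+i\kappa$,

$$\dot Z_2=GZ_2-|Z_2|^2Z_2+\rho\epsilon\operatorname{Re}(\bar\alpha w),\qquad G=\begin{pmatrix}1-\epsilon&-\omega+\epsilon\kappa\\ \omega&1\end{pmatrix}.\tag{13}$$

Thus the plane $z_l=Z$, $z_k=\Lambda Z$ is invariant and attracts every solution. The matrix $G$ has trace $-\gamma$ and determinant $B-\epsilon\omega\kappa$.

If $\epsilon<\epsilon_c$, then $G$ is stable. The term $-|Z_2|^2Z_2$ decreases every positive definite quadratic form, so $Z_2\to0$ exponentially.

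If $\epsilon\ge\epsilon_c$, the eigenvalues of $G$ are $1-g\ge0$ and $1+g-\epsilon<0$. Write $Z_2=\xi v+\xi'v'$ in unit eigenvectors, where $v$ is parallel to $(g,-\omega)$. Then

$$\dot\xi'=(1+g-\epsilon-|Z_2|^2)\xi'+o(1),$$

so $\xi'\to0$. It follows that $\dot\xi=(1-g)\xi-\xi^3+o(1)$. At late times, a level that is not a zero of the cubic can be crossed in only one direction. Hence the bounded function $\xi$ converges, and its limit is $0$ or $\pm\sqrt{1-g}$. These limits are the origin and the states (8).

For $\epsilon_c<\epsilon<1+\omega^2$, formula (6) shows that the origin is hyperbolic with exactly one unstable direction. Its stable manifold has codimension one, and hence measure zero. This proves statement 3, and statement 2 for $p\ge N/2$.

*Step 3: the case $p<N/2$.* Here $\tau=\kappa^2>0$, and (5b) reads $\tau\epsilon^2\omega^2<\gamma^2B$. Put $\nu=\epsilon-1$ and

$$\delta=U_yd_x-U_xd_y=|Z_2|^2-|Z_1|^2 .$$

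Consider

$$V=c_1(U_x^2+\tau d_x^2)+2c_2(U_xU_y+\tau d_xd_y)+U_y^2+\tau d_y^2+2c_3\tau\delta ,$$

with a parameter $\mu\in(0,1)$ to be chosen and

$$c_1=1+\frac{\gamma(\mu\epsilon-1)}{\omega^2},\qquad c_2=\frac{1+\mu\gamma}{\omega},\qquad c_3=\frac{(1-2\mu)\epsilon}{\gamma}.$$

Set $\xi_1=U_x+i\kappa d_x$ and $\xi_2=U_y+i\kappa d_y$. Then $\xi_1\bar\xi_2=U_xU_y+\tau d_xd_y+i\kappa\delta$. So $V$ is a Hermitian form in $(\xi_1,\xi_2)$ with determinant $\mathcal D=c_1-c_2^2-\tau c_3^2$. We have

$$c_1-c_2^2=\frac{B+\mu(1-\mu)\gamma^2}{\omega^2},\qquad \tau c_3^2\le\frac{(1-2\mu)^2B}{\omega^2},$$

where the inequality follows from (5b). Therefore

$$\mathcal D\ge\mu(1-\mu)\frac{4B+\gamma^2}{\omega^2}>0,\tag{14}$$

and $V$ is positive definite.

The linear terms of (11) give $\dot\delta=-\gamma\delta+\epsilon(U_x^2+\tau d_x^2)$. Their contribution to $\dot V/2$ is

$$-m_1|\xi_1|^2-m_2|\xi_2|^2+m_3\operatorname{Re}(\xi_1\bar\xi_2)+\kappa m_4\operatorname{Im}(\xi_1\bar\xi_2),$$

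where

$$m_1=c_1\nu-c_2\omega-c_3\epsilon\tau,\qquad m_2=c_2\omega-1=\mu\gamma,$$

$$m_3=\omega(1-c_1)-c_2\gamma=-\frac{2\mu\gamma\nu}{\omega},\qquad m_4=\epsilon-c_3\gamma=2\mu\epsilon .$$

Substitution gives

$$4m_1m_2-m_3^2-\tau m_4^2=4\mu(1-\mu)\Big(\frac{\gamma^2B}{\omega^2}-\tau\epsilon^2\Big).$$

This is positive by (5b), and $m_2>0$. So the linear contribution is negative definite in the whole AD region.

For the cubic terms, write

$$V=\frac{1+c_1}{2}\Big[|U|^2+\tau|d|^2+\operatorname{Re}\{\beta(U^2+\tau d^2)\}+2\kappa h\delta\Big],$$

$$\beta=\frac{c_1-1-2ic_2}{1+c_1},\qquad h=\frac{2\kappa c_3}{1+c_1}.$$

Their contribution to $\dot V$ is $-(1+c_1)T$, with $T$ as in Lemma 2 and $t=\kappa$. Since $|\beta|^2+h^2=1-4\mathcal D/(1+c_1)^2$, the lemma applies provided that

$$(1+c_1)^2\le16\,\mathcal D.\tag{15}$$

It remains to choose $\mu$. We have $1+c_1=(1-\mu)a_0+\mu a_1$, where $a_0=2-\gamma/\omega^2$ and $a_1=2+\gamma\nu/\omega^2$ are positive. Take $\mu=a_0/(a_0+a_1)$. Then $(1+c_1)^2=4\mu(1-\mu)a_0a_1$. By (14), inequality (15) follows from $a_0a_1\le4(4B+\gamma^2)/\omega^2$. After multiplication by $\omega^4$ this becomes

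$$Q:=12\omega^4-16\nu\omega^2+(2\omega^2+\nu)(\nu-1)^2\ge0,$$

which we must check for $1<\nu<\omega^2$ and $\omega^2\ge3$.

If $\nu\ge3$, then $(\nu-1)^2\ge4\nu/3$, and so $Q\ge\frac43(9\omega^2-\nu)(\omega^2-\nu)\ge0$.

If $\nu\le3$, then $Q$ increases with $\omega^2$ for $\omega^2\ge3$. At $\omega^2=3$ it equals $(3-\nu)(38-7\nu-\nu^2)\ge0$.

Thus $\dot V\le-cV$ along (11) for some $c>0$. Hence $U$ and $d$ tend to zero exponentially, which completes statement 2. ∎

The invariance of the plane in Step 2 holds for all $\epsilon$ and $\omega$. The motion on it is explicit:

$$Z(t)=e^{Gt}Z(0)\Big(1+2\int_0^t|e^{Gs}Z(0)|^2ds\Big)^{-1/2}.$$

When $\epsilon_c>2$, the amplitude $\sqrt{1-g}$ of (8) grows from zero like $\sqrt{\epsilon-\epsilon_c}$. The transition is therefore a supercritical pitchfork, and Theorem 2 excludes hysteresis.

### C. Oscillation death at strong coupling

**Theorem 3.** *Let $\omega\ge1$, $p>N/2$ and $\epsilon>\max(2,\epsilon_c)$. The states (8) are exponentially stable in the full network.*

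*Proof.* Put $r^2=1-g$. At any point $\zeta$ with $|\zeta|=r$, the derivative of $\Phi$ is $r^2I+2\zeta\zeta^T$. Use as coordinates the differences within the two groups, together with $w$ and $Z_2$. By (12) and (13) the Jacobian is block triangular, with four kinds of diagonal block.

The $Z_2$ block has eigenvalues $-2r^2$ and $2g-\epsilon$, both negative. The block of perturbed differences has a negative definite symmetric part, because $\epsilon>1$.

The other two blocks have the form $A_\eta-r^2I-2\zeta\zeta^T$. Their trace is $2g-\epsilon-2r^2<0$. By (7) their determinant is

$$\epsilon\omega(\kappa+\eta)+2\big[\epsilon\zeta_y(\zeta_y+\eta\zeta_x)-gr^2\big].$$

For unperturbed differences, $\eta=0$ and $\zeta=Z^*$. The determinant is

$$\epsilon\omega\kappa+2r^2\Big(\frac{\epsilon\omega^2}{g^2+\omega^2}-g\Big).$$

This is clearly positive if $g\le0$. If $0<g<1$, the fraction is at least $\epsilon/2>1$, so it is again positive.

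For the $w$ block, $\eta=\kappa$ and $\zeta=\bar\alpha Z^*$, which is parallel to $(\omega-\kappa g,\;g+\kappa\omega)$. Using (7) once more, the determinant is

$$2\epsilon\omega\kappa+\frac{4r^2\kappa(\omega-\kappa g)}{1+\kappa^2}>0 .\qquad∎$$

Theorem 1 confirms that $N/2$ links are needed for AD to pass directly into OD. They are not needed for OD itself. The states below split the unperturbed group, so the two-cluster model cannot contain them. They are built from the antiphase steady states known for purely diffusive coupling [15,16]. We show that they are stable in the presence of repulsive links.

**Theorem 4.** *Let $N$ be even, $1\le p<N/2$, $\omega\ge1$ and $\epsilon\ge1+2\omega^2$. The network has at least $2\binom{N-2p}{N/2-p}$ exponentially stable inhomogeneous steady states.*

*Proof.* Let $g$ be the smaller root of $g^2+\omega^2=\epsilon g$, so that $0<g<1/2$. Let $Z^*=X+iY$ be defined by the same formula as before with this $g$. Then $A_0Z^*=\Phi(Z^*)$.

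Choose signs $s_j=\pm1$ with $\sum_js_j=0$ and $s_k=-s_{\sigma(k)}$. At $z_j=s_jZ^*$ the mean field and the repulsive terms vanish, so this is a steady state.

At least $N-2p$ unperturbed nodes are not the partner of any node. Give the minus sign to $N/2-p$ of them and to all perturbed nodes, and the plus sign to the rest. Together with reversal of all signs, this gives the stated number of states.

All nodes have the same local Jacobian

$$F=\begin{pmatrix}g-2X^2&-\omega-2XY\\ \omega-2XY&g-2Y^2\end{pmatrix},$$

so Lemma 1 applies. The matrix $F-\epsilon\Gamma_1$ has eigenvalues $-2(1-g)$ and $2g-\epsilon$. The matrix $F-\epsilon\Gamma_2$ has the same trace and annihilates $(\omega,g)$. Hence

$$D_{10}=\lambda^2+\Theta\lambda+\Pi,\qquad D_{01}=\lambda^2+\Theta\lambda,$$

where $\Theta=\epsilon+2-4g>\epsilon$ and

$$\frac\Pi2=(1-g)(\epsilon-2g)=\epsilon-\omega^2-2g+g^2>\omega^2 .$$

So $D_{10}$ is stable. So is $D_{11}$, because $F-\epsilon I$ has a negative definite symmetric part.

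The last factor of (3) is $(\lambda^2+\Theta\lambda+t_1)(\lambda^2+\Theta\lambda+t_2)$, with

$$t_1+t_2=\Pi,\qquad t_1t_2=\tau\epsilon^2(\omega^2-4X^2Y^2)\in(0,\epsilon^2\omega^2).$$

If $t_1,t_2$ are real, both are positive. Otherwise $(\operatorname{Im}t_j)^2<\epsilon^2\omega^2<\Theta^2\Pi/2=\Theta^2\operatorname{Re}t_j$. In both cases (4) gives stability. ∎

For the example $N=200$, $\omega=3$ of Ref. [7], stable OD thus exists for every $p<100$ once $\epsilon\ge19$.

## III. Network of chaotic oscillators

We now take the Rössler nodes of Ref. [7],

$$\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=bx+z(x-c),$$

with $a,b,c>0$ and $c>ab$, coupled in $x$ and $y$ as in (1)–(2). Our result here concerns only the linearization.

**Proposition.** *Let $p\ge N/2$ and*

$$\epsilon_R=\frac{2(c-ab)}{ac-b+\sqrt{(ac+b)^2+4c^2(2p/N-1)}} .$$

*The Jacobian at the origin is nonsingular for $0<\epsilon<\epsilon_R$ and singular at $\epsilon_R$. It has a positive eigenvalue for every $\epsilon>\epsilon_R$.*

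*Proof.* In Lemma 1, $C_{12}C_{21}=-(\lambda+c)^2$. At $\lambda=0$,

$$D_{10}=c-ab-ac\epsilon,\qquad D_{01}=c-ab+b\epsilon,\qquad D_{11}=D_{10}+b\epsilon+c\epsilon^2 .$$

The last factor of (3) is monic in $\lambda$, with constant term $D_{10}D_{01}-\kappa^2c^2\epsilon^2$. This quadratic in $\epsilon$ is positive on $(0,\epsilon_R)$, zero at $\epsilon_R$ and negative beyond it. Since $\epsilon_R\le(c-ab)/(ac)$, both $D_{10}(0)$ and $D_{11}(0)$ are positive for $\epsilon<\epsilon_R$. ∎

For $a=0.36$, $b=0.4$, $c=4.5$ and $p/N=0.6$, the formula gives $\epsilon_R\approx1.522$. This agrees with the transcritical point 1.52 located numerically in Ref. [7].

## IV. Conclusions

For LS nodes with $\omega\ge\sqrt3$, the linear phase diagram of the network describes its global dynamics wherever it predicts AD. Every trajectory then converges to the origin. For $p>N/2$, the same global description continues across the pitchfork up to $\epsilon=1+\omega^2$, and almost every trajectory selects one of two explicit OD states. The two-cluster reduction, previously an assumption, holds for all initial states when $2<\epsilon<1+\omega^2$. The threshold $p=N/2$ governs the stationary loss of AD, but not the existence of stable OD.

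Several questions remain open. The bound $\omega\ge\sqrt3$ comes from the constant in Lemma 2, and we do not know whether Theorem 2 holds for $1<\omega<\sqrt3$. For $\epsilon\ge1+\omega^2$ our stability results are local. At exactly $p=N/2$ the states (8) have a zero eigenvalue, and we have not decided their stability. Our analysis also uses all-to-all attraction and equal strengths of the two couplings, as in Ref. [7].
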